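\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{L^2_a(\D)}
\newcommand{\Ah}{b^2(\D)}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}
\begin{document}

\title[A sharp cutoff for Toeplitz commutators]{A sharp cutoff for Toeplitz commutators on the harmonic Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the fastest possible decay of the singular values $s_n$ of a commutator of Toeplitz operators with bounded harmonic symbols on the harmonic Bergman space of the disk. Unless the symbols are affinely dependent, both analytic, or both coanalytic, we have $\limsup n^3s_n>0$, and $s_n\ge n^{-3-\varepsilon}$ for every $\varepsilon>0$ and all large $n$. The exponent $3$ is attained. Thus the trichotomy previously known for finite-rank commutators holds in the Schatten class $S_p$ exactly when $p\le1/3$. No boundary regularity is assumed. The proof uses the biharmonic Green function, a subharmonic function built from the symbols, and a random walk that selects suitable scales near the boundary.
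\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Toeplitz operators with symbols $z$ and $z^2$ on the harmonic Bergman space have a commutator of rank two. For symbols that mix analytic and coanalytic parts, a nonzero commutator always has infinite rank \cite{CHLZ}. We study how well such a commutator can be approximated by operators of finite rank.

Let $\D$ be the unit disk, $\T$ its boundary, and $dA$ normalized area measure. The orthogonal projections of $L^2(\D,dA)$ onto the Bergman space $\A$ and the harmonic Bergman space $\Ah$ are $P$ and $Q$. A bounded function $\varphi$ defines the operator $T_\varphi u=Q(\varphi u)$ on $\Ah$. For a bounded operator $T$, let $s_n(T)$ be its distance from the operators of rank less than $n$. The Schatten class $S_p$ consists of the $T$ with $\sum s_n(T)^p<\infty$.

On the analytic Bergman space, Axler and \v Cu\v ckovi\'c \cite{AC} described the commuting pairs with bounded harmonic symbols, and Guo, Sun, and Zheng \cite{GSZ} showed that finite rank gives no further pairs. On $\Ah$, the commuting problem was reduced to a mixed case by Choe and Lee \cite{CL} and settled by Tian, Wang, and Zhao \cite{TWZ}. The work closest to ours is that of Cui, Huang, Lu, and Zu \cite{CHLZ}. They proved that if $[T_\varphi,T_\psi]$ has finite rank, then
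\begin{enumerate}
\item[(i)] $1,\varphi,\psi$ are linearly dependent, or
\item[(ii)] $\varphi$ and $\psi$ are analytic, or
\item[(iii)] $\bar\varphi$ and $\bar\psi$ are analytic.
\end{enumerate}
When (i) fails, they showed that finite rank in (ii) and (iii) amounts to rationality of the primitives. They also characterized compactness. Cui and Huang \cite{CH} extended both results to finite sums of products. These theorems give no lower bound for the rate of decay of singular values.

Such bounds are classical for operators that depend linearly on one symbol. Janson and Wolff \cite{JW} found a Schatten class cutoff for commutators of singular integrals, and Arazy, Fisher, and Peetre \cite{AFP} found one for Hankel operators on Bergman spaces. See \cite{BEMN} for critical decay with general weights, and \cite{CG} for commutators with the harmonic Bergman projection. A Toeplitz commutator is bilinear in its symbols, and its two products can cancel. Our main theorem limits this cancellation.

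\begin{theorem}\label{thm:main}
Let $\varphi,\psi$ be bounded harmonic functions on $\D$ for which none of \textup{(i)--(iii)} holds, and put $s_n=s_n([T_\varphi,T_\psi])$. For each $\varepsilon>0$ there is $c>0$ such that, for all sufficiently large $x$, the interval $[x,x^{1+\varepsilon}]$ contains an integer $n$ with $s_n\ge cn^{-3}$. In particular,
\[
\limsup_{n\to\infty}n^3s_n>0,
\]
and for each $\varepsilon>0$ we have $s_n\ge n^{-3-\varepsilon}$ for all large $n$.
\end{theorem}

The exponent is optimal.

\begin{theorem}\label{thm:cutoff}
For $\varphi=z+\bar z^2/2$ we have $s_n([T_{\bar\varphi},T_\varphi])\sim8n^{-3}$. Consequently, membership of $[T_\varphi,T_\psi]$ in $S_p$ forces one of \textup{(i)--(iii)}, for all bounded harmonic pairs, if and only if $p\le1/3$.
\end{theorem}

In cases (ii) and (iii) there is no cutoff at all (Example~\ref{ex:analytic}). We have not decided whether the upper limit in Theorem~\ref{thm:main} can be replaced by a lower limit.

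Section~\ref{sec:identities} contains two formulas for the analytic compression of the commutator. Section~\ref{sec:selection} finds circles that carry many points at which the symbols can be rescaled. Section~\ref{sec:singular} obtains one singular value from each such point and proves Theorem~\ref{thm:main}. That last step uses diagonal dominance on a sparse set, a familiar device from Schatten class theory; see \cite{L87}. Theorem~\ref{thm:cutoff} and some corollaries are proved in Section~\ref{sec:consequences}.

\section{Kernel identities}\label{sec:identities}

Constants do not affect the commutator, so we write $\varphi=f+\bar g$ and $\psi=h+\bar k$ with $f,g,h,k$ analytic and vanishing at $0$. Put $\delta(z)=1-|z|^2$, and $x\cdot y=x_1y_1+x_2y_2$ for $x,y\in\C^2$. Define
\[
F=(f',h'),\quad G=(k',-g'),\quad
\J(z,w)=F(z)\cdot\overline{G(w)},\quad J(z)=\J(z,z).
\]
Since the symbols are bounded, $\delta F$ and $\delta G$ are bounded. Set
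\begin{equation}\label{eq:Xi}
W=J\,\partial\bar\partial J-\partial J\,\bar\partial J,\qquad
\Xi=\max\bigl(|J|/\delta,\ |W|^{1/2}\bigr).
\end{equation}
Expansion gives $W=(F_1F_2'-F_2F_1')\overline{(G_1G_2'-G_2G_1')}$, which is the product of the two Wronskians in \cite{CHLZ}. Thus $|W|$ is the modulus of an analytic function, and $\delta^3\Xi$ is bounded. The second part of the next lemma is proved in the manner of Ahlfors's extension of the Schwarz lemma \cite{Ahl}.

\begin{lemma}\label{lem:subharmonic}
If $J\equiv0$, then one of \textup{(i)--(iii)} holds. For every $q>0$, the function $\Xi^q$ is subharmonic.
\end{lemma}
\begin{proof}
If $J\equiv0$, then $\J\equiv0$, so the values of $F$ and of $G$ span orthogonal subspaces of $\C^2$. Either $G=0$, or $F=0$, or both subspaces are lines. In the last case, if $(e_1,e_2)$ spans the first line, then $e_2\varphi-e_1\psi$ is constant.

On the open set where $|J|/\delta>|W|^{1/2}$,
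\[
\partial\bar\partial\log\Xi=\operatorname{Re}(W/J^2)+\delta^{-2}>0.
\]
At every other point, the continuous function $\Xi^q$ agrees with its subharmonic minorant $|W|^{q/2}$. So the local submean inequality holds everywhere.
\end{proof}

We work with the compression $D=P[T_\psi,T_\varphi]|_{\A}$, which satisfies $s_n(D)\le s_n([T_\varphi,T_\psi])$. The Green function of $(\partial\bar\partial)^2$ with vanishing Cauchy data on $\T$ is
\[
\Gamma(z,w)=|z-w|^2\log\Bigl|\frac{z-w}{1-z\bar w}\Bigr|^2+\delta(z)\delta(w);
\]
see \cite[Chapter~3]{HKZ}, and \cite{DKSS} for its use in Bergman spaces. Expanding the logarithm gives $\Gamma=\delta(z)^2\delta(w)^2\gamma$, where
\begin{equation}\label{eq:gamma}
\gamma(z,w)=\frac1{|1-z\bar w|^2}\sum_{j\ge0}\frac{s^j}{(j+1)(j+2)},
\qquad s=\frac{\delta(z)\delta(w)}{|1-z\bar w|^2}\in[0,1].
\end{equation}
Hence $0<\gamma\le|1-z\bar w|^{-2}$, and $\gamma$ is continuous on $\overline\D^2$ except where $z=w\in\T$. For $w\in\T$ it equals $\frac12|z-w|^{-2}$. All test functions below are analytic near $\overline\D$. Put
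\[
\fb(U,V)=\iint\Gamma(z,w)\J(z,w)U(w)\overline{V(z)}\,dA(z)\,dA(w).
\]

\begin{lemma}\label{lem:green}
We have $\langle Du,v\rangle=\fb(u',v')$.
\end{lemma}
\begin{proof}
Write $\Delta=\partial\bar\partial$. For $x\in C^\infty(\overline\D)$, let $y=\int\Gamma(\cdot,w)\Delta x(w)\,dA(w)$. Then $x-\Delta y$ is harmonic, and $\Delta y\perp\Ah$ because $y$ and its gradient vanish on $\T$. So $(I-Q)x=\Delta y$, and $\langle(I-Q)x,\tilde x\rangle=\langle y,\Delta\tilde x\rangle$ for smooth $\tilde x$. Apply this to
\[
\langle Du,v\rangle=\langle(I-Q)\psi u,\bar\varphi v\rangle-\langle(I-Q)\varphi u,\bar\psi v\rangle,
\]
using $\Delta(\psi u)=\overline{k'}u'$, $\Delta(\bar\varphi v)=\overline{f'}v'$, and the two analogous identities. This proves the formula for the dilations $\varphi(rz),\psi(rz)$. As $r\to1$, their Toeplitz operators converge strongly, and the integrals converge by dominated convergence.
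\end{proof}

In \cite{CHLZ}, the reproducing kernel form of $D$ is multiplied by $(1-z\bar w)^4$ to isolate a Toeplitz form. We need a version of this idea in which $z$ is replaced by a Blaschke product and the rank is counted.

\begin{lemma}\label{lem:blaschke}
Let $b$ be a Blaschke product of degree $n$, let $B\ge4$ be an integer, and put $\ft(u,v)=\int J|z|^2(1-|b|^2)^Bu\bar v\,dA$. Then the form
\[
\ft(u,v)-\sum_{i=0}^B(-1)^i\binom Bi\bigl\langle D(zb^iu)',(zb^iv)'\bigr\rangle
\]
has rank at most $4Bn$.
\end{lemma}
\begin{proof}
A rank bound survives pointwise limits of forms, so we may assume that the symbols are dilated. Put
\[
\mathfrak d(u,v)=\langle D(zu)',(zv)'\rangle-\int J|z|^2u\bar v\,dA .
\]
By Lemma~\ref{lem:green}, $D$ depends only on $\J$, and linearly. Take first $\varphi=z^j$, $\psi=\bar z^l$, $u=z^s$, $v=z^t$. We use the formula
\begin{equation}\label{eq:monomial}
Q(z^s\bar z^l)=\frac{|s-l|+1}{\max(s,l)+1}\,e_{s-l},
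\end{equation}
where $e_\nu=z^\nu$ and $e_{-\nu}=\bar z^\nu$ for $\nu\ge0$. As in \cite{TWZ}, it gives $\langle D(zu)',(zv)'\rangle=0$ unless $s-l=t-j=:\nu$, and then
\[
\langle D(zu)',(zv)'\rangle=\frac{jl}{s+j+1}
+\Bigl[\nu+1-(1-\nu)\Bigl(1+\frac\nu{j+1}\Bigr)\Bigl(1+\frac\nu{l+1}\Bigr)\Bigr]\ind_{\nu<0}.
\]
The first term is $\int J|z|^2u\bar v\,dA$.

Let $P_-$ be the projection of $L^2(\T)$ onto negative frequencies, let $\mathcal Ne_\nu=\nu e_\nu$ on $\T$, and put $f^*=z^{-1}\int_0^zf$. Summing over Taylor coefficients shows that $\mathfrak d(u,v)$ is a linear combination of the terms
\[
\langle\mathcal N^pP_-(\bar\alpha u),\bar\beta v\rangle_{L^2(\T)},
\qquad 0\le p\le3,\quad\alpha\in\{k,k^*,g,g^*\},\quad\beta\in\{f,f^*,h,h^*\}.
\]
Fix $\alpha$ and put $y=P_-(\bar\alpha u)$. Since $b^By\perp b^BH^2$, at most $Bn$ linear conditions on $u$ ensure that $b^By\perp H^2$. Under these conditions, $P_-(\bar\alpha b^iu)=b^iy$ for $0\le i\le B$. The function $\bar b^i\mathcal N^p(b^iy)$ is a polynomial in $i$ of degree at most $3$. Hence $\sum_i(-1)^i\binom Bi\mathfrak d(b^iu,b^iv)=0$ for all $v$ and all $u$ in a subspace of codimension at most $4Bn$.
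\end{proof}

\section{Selection of scales}\label{sec:selection}

From now on $J\not\equiv0$. Fix an integer $A\ge50$ and put
\[
q=\frac1{8A},\quad\theta=100q,\quad B=16A,\quad N=40A,\quad K=2A+2,\quad R=K^2+K+5B+1.
\]
The constants $C,c$ depend only on $A$, while $C_0,c_0$ may also depend on the symbols. For $a\in\D$ let
\[
\phi_a(z)=\frac{a-z}{1-\bar az},\qquad E_a(z)=\frac{\delta(a)}{1-\bar az}=1-\bar a\phi_a(z),\qquad\omega_a=|E_a|\le2.
\]
We measure the symbols near $a$ in two ways:
\begin{align}
\mu(a)&=\Bigl(\int\Xi(\phi_a(\zeta))^q\,dA(\zeta)\Bigr)^{1/q},\notag\\
m(a)&=\delta(a)^{-5}\sup_{z,w}\delta(z)^2\delta(w)^2|\J(z,w)|\,\omega_a(z)^A\omega_a(w)^A.\label{eq:m}
\end{align}
Both are positive and continuous. The second can be much larger than the first, because $\J$ may be large off the diagonal while $J$ merely oscillates.

Since $B=2/q$, the submean inequality and the boundedness of $\delta^3\Xi$ give
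\begin{equation}\label{eq:mu}
\Xi(\phi_a(\zeta))\le C\mu(a)\delta(\zeta)^{-B},\qquad\mu(a)\le C_0\delta(a)^{-3}.
\end{equation}
In the variables $\zeta=\phi_a(z)$ and $\xi=\phi_a(w)$, the expression maximized in \eqref{eq:m}, including the factor $\delta(a)^{-5}$, is $H_a=\delta(a)^{-1}\delta(\zeta)^2\delta(\xi)^2|\J_a|$, where
\[
\J_a(\zeta,\xi)=(1-\bar a\zeta)^{A-4}(1-a\bar\xi)^{A-4}\J(\phi_a(\zeta),\phi_a(\xi)).
\]
If $a'=\phi_a(\beta)$, then
\[
\delta(a')=\frac{\delta(a)\delta(\beta)}{|1-\bar a\beta|^2},\qquad
\frac{\omega_{a'}(z)}{\omega_a(z)}=\frac{\delta(\beta)}{|1-\bar a\beta||1-\bar\beta\zeta|}.
\]
Therefore
\begin{equation}\label{eq:transition}
m(\phi_a(\beta))\le\frac{C}{\delta(\beta)^5|1-\bar a\beta|^{2A}}
\sup_{\zeta,\xi}H_a(\zeta,\xi)\Bigl(\frac{\delta(\beta)}{|1-\bar\beta\zeta|}\,\frac{\delta(\beta)}{|1-\bar\beta\xi|}\Bigr)^A,
\end{equation}
and the supremum is at most $4^Am(a)$. Cauchy's estimates on $|z-a|,|w-a|\le\delta(a)/4$ give $\Xi(a)\le Cm(a)$. Integrating the $q$th power of \eqref{eq:transition}, where $2Aq=1/4$, we obtain
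\begin{equation}\label{eq:mu-m}
\mu\le Cm.
\end{equation}

Let $\tau,\eta,\rho\in(0,1)$. We call $a$ \emph{tempered} if
\[
\int_{|\zeta|<\rho}\Xi(\phi_a(\zeta))^q\,dA(\zeta)>\tfrac12\mu(a)^q.
\]
We call $a$ \emph{regular} if there are $15R^2$ pairs $(\zeta_i,\xi_i)$ with $H_a(\zeta_i,\xi_i)>\eta m(a)$ such that the sets $\{a\},\{\zeta_1,\xi_1\},\{\zeta_2,\xi_2\},\dots$ are at mutual Euclidean distances greater than $\eta$. A point with both properties is \emph{good}. Let $\PP u(a)$ be the mean of $u(\phi_a(\beta))$ over the circle $\delta(\beta)=\tau$.

\begin{lemma}\label{lem:steps}
One can choose $\tau,\eta,\rho$, depending only on $A$, so that $\tau^\theta\le1/4$ and the following hold with $\Lambda=\tau^{-1/16}$.
\begin{enumerate}
\item[\rm(a)] $\PP\mu^q\ge\mu^q$, and $\PP\mu^q\ge\Lambda\mu^q$ at points that are not tempered.
\item[\rm(b)] $\PP m^q\le\tau^{-6q}m^q$, and $\PP m^q\le\tau^{-6q}\Lambda^{-1}m^q$ at points that are not regular.
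\item[\rm(c)] $\PP\delta^{1/2}\le\tau^{1/2-10q}\delta^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eta=\tau^{A/2}$. The circle means of $|1-\bar a\beta|^{-1/2}$ are uniformly bounded, so \eqref{eq:transition} gives $\PP m^q\le C\tau^{-5q}m^q$.

Suppose that $a$ is not regular. A maximal admissible family of pairs yields a set $S$ of at most $30R^2$ points with this property: every pair with $H_a>\eta m(a)$ has a coordinate within distance $\eta$ of $S$. If $\operatorname{dist}(\beta,S)\ge2\sqrt\tau$, then the supremum in \eqref{eq:transition} is at most $C\tau^{A/2}m(a)$, because $|1-\bar\beta\zeta|\ge|\beta-\zeta|$. The remaining $\beta$ form a set of length at most $C\sqrt\tau$, on which we use the Cauchy--Schwarz inequality. Thus
\[
\PP m^q(a)\le C\tau^{-5q}(\tau^{1/16}+\tau^{1/4})\,m(a)^q.
\]
This gives (b) for small $\tau$. So does $\PP\delta^{1/2}\le C\tau^{1/2}\log(2/\tau)\,\delta^{1/2}$ give (c). Fix such a $\tau$, small enough that also $\tau^\theta\le1/4$ and $1/\tau>2\Lambda$.

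A change of variables and an integration in $\beta$ show that
\[
\PP\mu^q(a)=\int\Xi(\phi_a(\zeta))^q\,\frac{\tau^2(1+x)}{(1-x)^3}\,dA(\zeta),\qquad x=(1-\tau)|\zeta|^2.
\]
The weight has integral one and increases with $|\zeta|$. By Lemma~\ref{lem:subharmonic}, the circle means of $\Xi^q\circ\phi_a$ also increase. Chebyshev's integral inequality gives $\PP\mu^q\ge\mu^q$. At $|\zeta|=1$ the weight exceeds $1/\tau$. Choosing $\rho$ so that it is at least $2\Lambda$ for $|\zeta|\ge\rho$ completes (a).
\end{proof}

These parameters are now fixed. Let $\mathcal G$ be the set of good points, which is open.

\begin{proposition}\label{prop:circle}
For every large integer $n$ there is a radius $r$ such that
\[
\tau^{(1+\theta)n}\le\delta(r)\le\tau^{(1-3\theta)n},\qquad
\frac1{2\pi}\int_0^{2\pi}(\mu^q\ind_{\mathcal G})(re^{it})\,dt\ge\frac{\mu(0)^q}3.
\]
\end{proposition}
\begin{proof}
Let $Z_0=0$ and $Z_{i+1}=\phi_{Z_i}(\beta_i)$, where the $\beta_i$ are independent and uniformly distributed on the circle $\delta(\beta)=\tau$. The law of $Z_i$ is rotation invariant, and $\delta(Z_i)\ge(\tau/4)^i\ge\tau^{(1+\theta)i}$. Among $Z_0,\dots,Z_{i-1}$, let $x_i$ be the number of points that are not tempered and $y_i$ the number that are not regular. By Lemma~\ref{lem:steps},
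\[
\Phi_i=\mu(Z_i)^q\Lambda^{-x_i}\quad\text{and}\quad\Psi_i=m(Z_i)^q\tau^{6qi}\Lambda^{y_i}
\]
are a submartingale and a supermartingale, respectively.

Put $p=\lceil\theta n\rceil$. For $1\le j\le p$, let $\sigma_j$ be the $j$th time $i\in[n-2p,n)$ with $Z_i\in\mathcal G$, or $n$ if there is no such time. If $\sigma_j=n$, then $x_n+y_n\ge\theta n$, and \eqref{eq:mu-m} gives
\[
\Phi_n\le C\Psi_n\tau^{-6qn}\Lambda^{-\theta n}=C\Psi_n\tau^{qn/4}.
\]
By optional stopping,
\[
\mu(0)^q\le\E\Phi_{\sigma_j}\le\E\bigl[\mu(Z_{\sigma_j})^q\ind_{\sigma_j<n}\bigr]+C\tau^{qn/4}m(0)^q.
\]
Summing over $j$, we find an $i\in[n-2p,n)$ with $\E(\mu^q\ind_{\mathcal G})(Z_i)\ge\mu(0)^q/2-o(1)$.

By Lemma~\ref{lem:steps}(c), $\E\delta(Z_i)^{1/2}\le C\tau^{(1/2-\theta-10q)n}$. Hence the event $\delta(Z_i)>\tau^{(1-3\theta)n}$ has probability at most $C\tau^{40qn}$. On this event $\mu(Z_i)^q\le C_0\tau^{-3qn}$ by \eqref{eq:mu}, so it contributes $o(1)$ to the expectation. Conditioning on $|Z_i|$ gives the required radius.
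\end{proof}

\section{Singular values of commutators}\label{sec:singular}

We attach two kinds of finite matrices to a point $a$. Put $\ell=\delta(a)$, and let $M\ge2$ be an integer. With $u_{a,s}=E_a^N\phi_a^s$, define
\[
\mathbf T_a=\Bigl(\frac1{\ell^3\mu(a)}\int J|z|^2\delta(\phi_a(z))^Bu_{a,s}\overline{u_{a,t}}\,dA\Bigr)_{0\le t,s\le M}.
\]
We say that $a$ has \emph{type I} if $s_R(\mathbf T_a)\ge1/M$.

For $x\in\D$ let $\kappa_x(w)=3\delta(x)^2(1-\bar xw)^{-4}$. Then
\begin{equation}\label{eq:kappa}
\int|\kappa_x|\,dA=\int|\kappa_x|^2\delta^2\,dA=3,\qquad
\int\delta^2\,\bar p\,\kappa_x\,dA=\delta(x)^2\overline{p(x)}
\end{equation}
for analytic $p$ with $\delta^2p$ bounded. Given subsets $X,Y$ of $\{\omega_a\ge1/M\}$ with at most $M$ points each, put
\[
\Pi_{a,X}=\prod_{x\in X}\Bigl(1-\frac{E_a^2}{E_a(x)^2}\Bigr)^2,\qquad
U_{a,x}=E_a^N\Pi_{a,Y}\kappa_x,\qquad V_{a,y}=E_a^N\Pi_{a,X}\kappa_y,
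\]
and
\[
\mathbf S_a=\Bigl(\frac{\fb(U_{a,x},V_{a,y})}{\ell^3m(a)}\Bigr)_{y\in Y,\,x\in X}.
\]
We say that $a$ has \emph{type II} if $s_R(\mathbf S_a)\ge1/M$ for some such $X,Y$. Both properties persist when $M$ increases. The zeros of the factors $\Pi$ control the singularity of $\gamma$, through the following inequality.

\begin{lemma}\label{lem:majorant}
If $|\Pi_1(z)|\le\min(1,|z-x|^2/\ell^2)$ and $|\Pi_2(w)|\le\min(1,|w-y|^2/\ell^2)$, then
\[
\frac{|\Pi_1(z)\Pi_2(w)\kappa_x(w)\kappa_y(z)|}{|1-z\bar w|^2}
\le C\Bigl(\frac{|\kappa_x(w)\kappa_y(z)|}{\ell^2}+\frac{|\kappa_y(z)|}{\ell^4}+\frac1{\ell^4|1-z\bar w|^2}\Bigr).
\]
\end{lemma}
\begin{proof}
Since $|z-x|\le|1-z\bar w|+|1-\bar xw|$ and $|1-\bar xw|^2|\kappa_x(w)|\le12$, we have
\[
|\Pi_1(z)\kappa_x(w)|\le C\ell^{-2}\bigl(|1-z\bar w|^2|\kappa_x(w)|+1\bigr).
\]
For the first term use $|\Pi_2|\le1$. For the second use the analogous bound for $|\Pi_2(w)\kappa_y(z)|$.
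\end{proof}

We also use Luecking's theorem \cite{L08} in this form: if $\sigma\in L^\infty(\D)$ and the matrix $(\int\sigma\zeta^s\bar\zeta^t\,dA)_{s,t\ge0}$ has finite rank, then $\sigma=0$ almost everywhere.

\begin{proposition}\label{prop:local}
There is an $M$, depending only on $A$, such that every good point with $\delta(a)<1/M$ has type I or type II.
\end{proposition}
\begin{proof}
Otherwise there are symbol pairs and good points $a_n$, with $\ell_n=\delta(a_n)<1/n$, that have neither type for $M=n$. After rotations, $a_n>0$ and $a_n\to1$. We can write
\[
\J_{a_n}(\zeta,\xi)=\ell_nm(a_n)F_n(\zeta)\cdot\overline{G_n(\xi)},\qquad\delta^2|F_n|\le3,\quad\delta^2|G_n|\le3,
\]
with $F_n,G_n$ analytic and $\C^2$-valued. To see this, start from any factorization. If the values of $\delta^2F_n$ span $\C^2$, choose two whose determinant has at least half the largest possible modulus. Map them to the standard basis, and transform $G_n$ by the inverse adjoint. The coordinates of $\delta^2F_n$ are then bounded by $2$, and those of $\delta^2G_n$ by $1$. If the values span a line, project $G_n$ onto it and rescale.

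Let $(\zeta_i^n,\xi_i^n)$ be the pairs given by regularity. Passing to a subsequence, assume that $F_n\to F_\infty$ and $G_n\to G_\infty$ locally uniformly, and that
\[
\zeta_i^n\to y_i,\quad\xi_i^n\to x_i,\quad(\delta^2F_n)(\zeta_i^n)\to p_i,\quad(\delta^2\overline{G_n})(\xi_i^n)\to e_i.
\]
The sets $\{x_i,y_i\}\subset\overline\D\setminus\{1\}$ are pairwise disjoint, and $p_i\cdot e_i\ne0$.

\smallskip
\emph{Case 1: $F_\infty(\zeta)\cdot\overline{G_\infty(\xi)}\not\equiv0$, or one of $F_\infty,G_\infty$ has linearly independent components.} Put
\[
\mathcal K_n=\frac{\J_{a_n}}{\ell_n\mu(a_n)}=t_nF_n\cdot\overline{G_n},\qquad t_n=\frac{m(a_n)}{\mu(a_n)}.
\]
Let $J_n$ be the restriction of $\mathcal K_n$ to the diagonal, and form $\Xi_n$ from $J_n$ as in \eqref{eq:Xi}. The chain rule gives
\[
\Xi_n(\zeta)=|1-a_n\zeta|^{2A-10}\,\Xi(\phi_{a_n}(\zeta))/\mu(a_n).
\]
By \eqref{eq:mu} and temperedness,
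\begin{equation}\label{eq:Xin}
\Xi_n\le C\delta^{-B},\qquad\sup_{|\zeta|\le\rho}\Xi_n\ge c.
\end{equation}
In particular, $J_n$ is locally bounded.

We claim that $\mathcal K_n$ is locally bounded on $\D^2$. If $F_\infty\cdot\overline{G_\infty}\not\equiv0$, it is nonzero at a diagonal point, so $t_n$ is bounded. Suppose that $F_\infty$ has independent components, and put $r_n=F_{n,2}/F_{n,1}$. Outside a discrete set, $F_{\infty,1}\ne0$ and $r_\infty'\ne0$. Near any point outside this set,
\[
J_n/F_{n,1}=t_n\overline{G_{n,1}}+r_nt_n\overline{G_{n,2}},\qquad
t_n\overline{G_{n,2}}=\partial(J_n/F_{n,1})/r_n'.
\]
Integrate the second identity against a smooth bump radial about the point, and integrate by parts. By the mean value property, $t_nG_{n,2}$ is locally bounded there. The first identity then bounds $t_nG_{n,1}$, and the maximum principle removes the discrete set. The argument for $G_\infty$ is symmetric. This proves the claim.

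Along a subsequence, $\mathcal K_n$ converges locally uniformly with all derivatives. By \eqref{eq:Xin}, the limit $J_\infty$ of $J_n$ is not identically zero. The $(t,s)$ entry of $\mathbf T_{a_n}$ is
\[
\int J_n\,\delta^B|\phi_{a_n}|^2|1-a_n\zeta|^{2N-2A+4}\zeta^s\bar\zeta^t\,dA.
\]
By bounded convergence, these entries tend to the moments of the bounded nonzero function $J_\infty\delta^B|1-\zeta|^{2N-2A+4}$. By Luecking's theorem, some finite section of the limit matrix has rank at least $R$. So $a_n$ has type I for a fixed $M$ and all large $n$, a contradiction.

\smallskip
\emph{Case 2: Case 1 does not occur.} For each $i$, at least one of $x_i,y_i$ lies on $\T$. Interchanging $F$ and $G$ exchanges $X$ with $Y$ and replaces $\mathbf S_a$ by its adjoint. We may therefore assume that there is a set $I$ of $5R^2$ indices such that $x_i\in\T$ for all $i\in I$, and the points $y_i$, $i\in I$, lie either all on $\T$ or all in $\D$.

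We compute the limits of the matrices $\mathbf S_{a_n}$. Take $X=\{\phi_{a_n}(\xi_i^n):i\in I'\}$ with $I'\subset I$. Take $Y$ to consist of finitely many points $\phi_{a_n}(\upsilon_l^n)$, where $\upsilon_l^n\to\upsilon_l\in\overline\D\setminus\{1\}$ and $\upsilon_l\ne x_i$ for $i\in I'$. We have
\[
\Gamma(\phi_a(\zeta),\phi_a(\xi))=|\phi_a'(\zeta)\phi_a'(\xi)|\,\Gamma(\zeta,\xi),
\]
and $\kappa_{\phi_a(x)}(\phi_a(\xi))\phi_a'(\xi)^2$ is a unimodular multiple of $\kappa_x(\xi)$. Up to unimodular row and column factors, the $(l,i)$ entry of $\mathbf S_{a_n}$ is therefore
\begin{equation}\label{eq:entry}
\iint\gamma(\zeta,\xi)\,\overline{(\chi_n\Pi_n^X)(\zeta)}\,(\chi_n\Pi_n^Y)(\xi)\,
\bigl(\delta^2F_n\overline{\kappa_{\upsilon_l^n}}\bigr)(\zeta)\cdot\bigl(\delta^2\overline{G_n}\kappa_{\xi_i^n}\bigr)(\xi)\,dA(\zeta)\,dA(\xi).
\end{equation}
Here $\chi_n(\xi)=(1-a_n\xi)^{N+1}(1-a_n\bar\xi)^{1-A}$, $\Pi_n^X=\Pi_{a_n,X}\circ\phi_{a_n}$, and $\Pi_n^Y=\Pi_{a_n,Y}\circ\phi_{a_n}$. These converge uniformly on $\overline\D$ to functions $\chi,\Pi^X,\Pi^Y$. In $\overline\D$, the function $\chi$ vanishes only at $1$, and the polynomials $\Pi^X,\Pi^Y$ vanish only at the points $x_i$ ($i\in I'$) and $\upsilon_l$, respectively.

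By \eqref{eq:kappa}, the measures $\delta^2\overline{G_n}\kappa_{\xi_i^n}\,dA$ converge weakly to the point mass $e_i$ at $x_i$. Likewise, the measures in $\zeta$ converge to the point mass $p_l$ at $y_l$ if $\upsilon_l^n=\zeta_l^n\to y_l\in\T$. They converge to $\delta^2F_\infty\overline{\kappa_{\upsilon_l}}\,dA$ if $\upsilon_l^n=\upsilon_l\in\D$ is fixed. Lemma~\ref{lem:majorant}, with $\ell=1$, majorizes the integrand of \eqref{eq:entry} by measures whose weak limits give no mass to $\{\zeta=\xi\in\T\}$. Off this set $\gamma$ is continuous, so we may pass to the limit in \eqref{eq:entry}. It remains to choose $X,Y$ so that the limit matrix has rank at least $R$. Then $a_n$ has type II for a fixed $M$ and all large $n$, again a contradiction.

\smallskip
\emph{Case 2a: $y_i\in\T$ for $i\in I$.} Take $\upsilon_l^n=\zeta_l^n$ for $l\in I\setminus I'$. Up to nonzero row and column factors, the limit matrix is
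\[
\Bigl(\frac{p_l\cdot e_i}{(y_l-x_i)^2}\Bigr)_{l\in I\setminus I',\ i\in I'}.
\]
Choose disjoint sets $I_0,\dots,I_{4R}\subset I$ with $R$ elements each, and suppose that the rank is less than $R$ for every choice $I'=I_j$. Then there are nonzero rational functions
\[
\mathbf r_j(y)=\sum_{i\in I_j}\frac{c_ie_i}{(y-x_i)^2}\qquad\text{with}\qquad p_l\cdot\mathbf r_j(y_l)=0\quad(l\in I\setminus I_j).
\]
The numerator of $\det(\mathbf r_0,\mathbf r_j)$ has degree less than $4R$ and at least $5R^2-2R$ zeros. So all the $\mathbf r_j$ define the same rational map $\pi$ into the projective line, of degree less than $2R$.

Choose $i_j\in I_j$ with $c_{i_j}\ne0$. For $i=i_j$ we have $(y-x_i)^2\mathbf r_j(y)=c_ie_i+O((y-x_i)^2)$. Thus $x_i$ is a critical point of $\pi$, with value $[e_i]$. A nonconstant map of degree less than $2R$ cannot have $4R+1$ critical points, so $\pi$ is constant. Hence $\mathbf r_0=\sigma e$, where $\sigma$ is scalar and $e$ is parallel to every $e_{i_j}$. Since $p_{i_j}\cdot e\ne0$, the function $\sigma$ vanishes at the $4R$ points $y_{i_j}$, $j\ge1$. This is impossible, because its numerator has degree less than $2R$.

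\smallskip
\emph{Case 2b: $y_i\in\D$ for $i\in I$.} Now $F_\infty=\alpha e$ with a scalar function $\alpha\not\equiv0$ and a vector $e$ such that $e\cdot e_i\ne0$ for $i\in I$. Take $I'=I$ and fixed points $\upsilon_l\in\D$. Up to nonzero column factors, the limit matrix is $(\lambda_i(\kappa_{\upsilon_l}))$, where
\[
\lambda_i(p)=\int\frac{\delta^2\alpha\,\overline{\chi\Pi^Xp}}{|\zeta-x_i|^2}\,dA .
\]
These functionals are continuous on the disk algebra, in which the kernels $\kappa_\upsilon$ span a dense subspace. It suffices to show that the $\lambda_i$ span a space of dimension at least $R$.

If they do not, the functionals $p\mapsto\lambda_i((\zeta-x_i)p)=\lambda_i(\zeta p)-\bar x_i\lambda_i(p)$ span a space of dimension less than $2R$. So for all $(c_i)$ in a space of dimension greater than $5R^2-2R$, the function $\alpha_c=\alpha\sum_ic_i/(\zeta-x_i)$ satisfies $\int\delta^2\alpha_c\,\overline{\chi\Pi^Xp}\,dA=0$ for every $p$.

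Take $p=\zeta^s/\Pi^X(r\zeta)$ and let $r\to1$. The quotient $\Pi^X(\zeta)/\Pi^X(r\zeta)$ tends to $1$ boundedly, since the polynomial $\Pi^X$ has no zeros in $\D$. As $\delta^2\alpha_c$ is integrable, we get
\[
\int\delta^2\,(1-\zeta)^{1-A}\alpha_c\ \overline{(1-\zeta)^{N+1}\zeta^s}\,dA=0\qquad(s\ge0).
\]
This is a linear recurrence of order $N+1$ for the Taylor coefficients of $(1-\zeta)^{1-A}\alpha_c$. The map $c\mapsto\alpha_c$ is injective, so $5R^2-2R<N+1$, which is false.
\end{proof}

Fix $M$ as in Proposition~\ref{prop:local}.

\begin{proposition}\label{prop:global}
There is an $L\ge1$, depending only on $A$, with the following property. Let $\mathcal A$ be a set of $n$ points of the same type on a circle $\delta(a)=\ell<1/M$, at mutual distances at least $L\ell$. Then
\[
s_n(D)\ge c\,\ell^3\min_{a\in\mathcal A}\mu(a).
\]
\end{proposition}
\begin{proof}
The constants below do not depend on $L$. For distinct $a,a'\in\mathcal A$ put $d=|a-a'|/\ell$. The triangle inequality gives $\omega_a\omega_{a'}\le4/d$ and $\omega_{a'}\le3d\,\omega_a$. Since the points lie on a circle,
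\begin{equation}\label{eq:sums}
\sum_{a'\ne a}d^{-2}\le\frac C{L^2},\qquad\sum_a\omega_a^2\le C,\qquad
\sum_{a'\ne a}\omega_{a'}^2\le\frac C{L^2\omega_a^2}.
\end{equation}
By Schur's test, a block matrix with zero diagonal blocks and off-diagonal blocks of norm $O(d^{-2})$ has norm $O(L^{-2})$. We also use $\int\omega_a^3\,dA\le C\ell^2$.

\smallskip
\emph{Type I.} Apply Lemma~\ref{lem:blaschke} with $b=\prod_{a\in\mathcal A}\phi_a$. Since $\delta(\phi_a(z))=\omega_a(z)^2\delta(z)/\ell$, \eqref{eq:sums} gives
\[
1-|b|^2\le C\frac\delta\ell,\qquad0\le1-|b|^2-\delta\circ\phi_a\le\frac{C}{L^2\omega_a^2}\,\frac\delta\ell.
\]
By \eqref{eq:mu} and $\delta\le2\ell/\omega_a$, we have $|J|(\delta/\ell)^B\le C\ell\mu(a)\omega_a^{-2B-1}$ for every $a\in\mathcal A$. Consider the matrix with entries
\[
\ell^{-3}(\mu(a)\mu(a'))^{-1/2}\,\ft(u_{a',s},u_{a,t}).
\]
These estimates show that its diagonal blocks are $\mathbf T_a+O(L^{-2})$. Taking the geometric mean of the bounds for $|J|$ at $a$ and $a'$, we see that its off-diagonal entries are at most $C\ell^{-2}\int(\omega_a\omega_{a'})^{N-B-1}\,dA\le Cd^{-2}$. For large $L$, the matrix $\mathbf T=(\ft(u_{a',s},u_{a,t}))$ therefore satisfies
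\[
s_{Rn}(\mathbf T)\ge\ell^3\min\mu(a)/(2M).
\]

On the other hand, $|b'|\le C/\ell$, so $|(zb^iu_{a,s})'|\le C\ell^{-1}\omega_a^N$ for $i\le B$. By \eqref{eq:sums} and Cauchy--Schwarz, the map $(c_{a,s})\mapsto\sum c_{a,s}(zb^iu_{a,s})'$ from $\ell^2$ into $\A$ has norm at most $C$. Lemma~\ref{lem:blaschke} writes $\mathbf T$ as a matrix of rank at most $4Bn$ plus $B+1$ matrices, each with $n$th singular value at most $Cs_n(D)$. Since $R\ge5B+1$, it follows that $s_{Rn}(\mathbf T)\le Cs_n(D)$.

\smallskip
\emph{Type II.} Let $X_a,Y_a$ be the sets attached to $a$, and put
\[
U^*_{a,x}=U_{a,x}\prod_{a'\ne a}\Pi_{a',Y_{a'}},\qquad V^*_{a,y}=V_{a,y}\prod_{a'\ne a}\Pi_{a',X_{a'}}.
\]
Since $\Pi_{a',X_{a'}}=1+O(\omega_{a'}^2)$, the new factors are bounded and equal to $1+O(L^{-2}\omega_a^{-2})$. The full product $\prod_a\Pi_{a,X_a}(z)$ is bounded by $C\min(1,|z-x|^2/\ell^2)$ for every $x\in\bigcup X_a$, and similarly for the $Y_a$. Hence, for all $a,a'\in\mathcal A$,
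\begin{equation}\label{eq:basic}
\iint\frac{|U^*_{a',x}(w)V^*_{a,y}(z)|}{|1-z\bar w|^2}\,\omega_{a'}(w)^{3-N}\omega_a(z)^{3-N}\,dA(z)\,dA(w)\le\frac C{\ell^2}.
\end{equation}
Indeed, integrate Lemma~\ref{lem:majorant} against $\omega_{a'}(w)^3\omega_a(z)^3$. For its last term use
\[
\int\frac{\omega_a(z)^3}{|1-z\bar w|^2}\,dA(z)\le C\Bigl(1+\log^+\frac\ell{\delta(w)}\Bigr),\qquad
\int\omega_{a'}^3\log^+\frac\ell\delta\,dA\le C\ell^2.
\]
For $a=a'$, \eqref{eq:basic} also holds without the stars. Together with \eqref{eq:m}, this shows that the matrix $(\fb(U^*_{a,x},V^*_{a,y}))/(\ell^3m(a))$ is $\mathbf S_a+O(L^{-2})$. For large $L$, its $R$th singular value is at least $1/(2M)$.

Since $R>K(K+1)$, we can choose linear combinations $U_a$ of the $U^*_{a,x}$ and $V_a$ of the $V^*_{a,y}$, with unit coefficient vectors, such that
\begin{equation}\label{eq:moments}
|\fb(U_a,V_a)|\ge\frac{\ell^3m(a)}{2M},\qquad
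\int\delta^2\,\overline G\,U_a\,w^s\bar w^t\,dA=0\quad(s+t<K).
\end{equation}

We estimate $\fb(U_{a'},V_a)$ for $a\ne a'$. Write $d_z=|1-\overline{a'}z|$. If $d_z>100\ell$, let $p_z(w)$ be the Taylor polynomial in $w,\bar w$ of degree $K-1$ of $\gamma(z,\cdot)$ at $a'$. Otherwise put $p_z=0$. Then
\begin{equation}\label{eq:taylor}
|\gamma(z,w)-p_z(w)|\le C|1-z\bar w|^{-2}\,\omega_{a'}(z)^K\omega_{a'}(w)^{-K-1}.
\end{equation}
This is clear if $d_z\le100\ell$, so assume $d_z>100\ell$. If $|w-a'|\le d_z/100$, then $|1-z\bar w|$ is comparable to $d_z$, and $s\le1/2$ in \eqref{eq:gamma}. The $w$-derivatives of $\gamma$ of order $j$ are then $O(d_z^{-2-j})$, and Taylor's theorem gives \eqref{eq:taylor}. For the other $w$ we have $d_z\le Cd_w$ and $|1-z\bar w|\le Cd_w$. Then $\gamma$ and $|p_z(w)|\le Cd_w^{-2}(d_w/d_z)^{K+1}$ each satisfy the bound.

By \eqref{eq:moments}, we may replace $\gamma$ by $\gamma-p_z$ in $\fb(U_{a'},V_a)$. Bound $\J$ by \eqref{eq:m} at $a'$, and use $\omega_{a'}(z)^{K-A}\le Cd^{-A-2}\omega_a(z)^{-A-2}$. Since $K+1+A\le N-3$, \eqref{eq:basic} applies and gives
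\[
|\fb(U_{a'},V_a)|\le C\ell^3m(a')d^{-A-2}\le C\ell^3\sqrt{m(a)m(a')}\,d^{-2}.
\]
The last step uses $m(a')\le Cd^{2A}m(a)$. For large $L$, the $n\times n$ matrix $(\fb(U_{a'},V_a))$ thus has least singular value at least $\ell^3\min m(a)/(4M)$.

Finally, \eqref{eq:kappa} and \eqref{eq:sums} give
\[
\int\Bigl|\sum c_aU_a\Bigr|^2\delta^2\,dA\le C\sum|c_a|^2\int\omega_a^{-2}|U_a|^2\delta^2\,dA\le C\sum|c_a|^2,
\]
and likewise for the $V_a$. Also $\|u\|_2^2\le C\int|u'|^2\delta^2\,dA$ when $u(0)=0$. Applying Lemma~\ref{lem:green} to the primitives of $U_{a'}$ and $V_a$, we obtain $s_n(D)\ge c\ell^3\min m(a)$. Now use \eqref{eq:mu-m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:subharmonic}, $J\not\equiv0$. Let $j$ be large, let $r$ be the radius given by Proposition~\ref{prop:circle} for the integer $j$, and put $\ell=\delta(r)$. By Proposition~\ref{prop:local}, there is a measurable set $\Omega\subset r\T$ of points of one type such that the mean of $\mu^q\ind_\Omega$ over $r\T$ is at least $\mu(0)^q/6$.

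Let $\Omega_t=\{a\in\Omega:\mu(a)^q>t\mu(0)^q\}$, and let $|\Omega_t|$ be its normalized length. Since $\int_0^\infty|\Omega_t|\,dt\ge1/6$, there is a $t\ge1/12$ with $|\Omega_t|\ge t^{-2}/200$. A maximal $L\ell$-separated subset of $\Omega_t$ has $n$ points, where $c\ell^{-1}t^{-2}\le n\le C\ell^{-1}$. Proposition~\ref{prop:global} gives
\[
s_n(D)\ge c\ell^3t^{1/q}\mu(0)\ge c\,t^{1/q-6}\mu(0)n^{-3}\ge c\mu(0)n^{-3}.
\]
By \eqref{eq:mu}, $t\le C_0\ell^{-3q}$, so $n\ge c_0\ell^{-1+6q}$. Therefore
\[
c_0\,\tau^{-(1-3\theta)(1-6q)j}\le n\le C\tau^{-(1+\theta)j}.
\]
Given $\varepsilon>0$, choose $A$ so large that $1+\theta<(1+\varepsilon)(1-3\theta)(1-6q)$. For large $x$, take the least $j$ for which the left side is at least $x$. Then $x\le n\le x^{1+\varepsilon}$, which proves the first assertion. The others follow because $s_n$ is nonincreasing and $\varepsilon$ is arbitrary.
\end{proof}

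The proof gives $c=c_\varepsilon\bigl(\int\Xi^q\,dA\bigr)^{1/q}$ in Theorem~\ref{thm:main}, where $c_\varepsilon$ and $q$ depend only on $\varepsilon$.

\section{Consequences and examples}\label{sec:consequences}

We use two facts from \cite[Lemma~2.9 and Theorem~1.1]{CHLZ} about bounded analytic symbols. Their commutator vanishes on $\A$ and has its range in $\A$. If (i) fails, it has finite rank exactly when both symbols have rational primitives.

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
For $n\ge j$, formula \eqref{eq:monomial} shows that $z^n$ and $\bar z^n$ are eigenvectors of $[T_{\bar z^j},T_{z^j}]$, with eigenvalues $\pm j^2/((n+1)(n+j+1))$. The commutator $[T_z,T_{z^2}]$ and its adjoint have finite rank. So, modulo finite rank, $[T_{\bar\varphi},T_\varphi]$ equals $[T_{\bar z},T_z]-\frac14[T_{\bar z^2},T_{z^2}]$. This is a diagonal operator whose entries, for $n\ge2$, are
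\[
\pm\frac1{(n+1)(n+2)(n+3)}.
\]
Hence $s_n\sim8n^{-3}$. The pair $(\bar\varphi,\varphi)$ satisfies none of (i)--(iii), and its commutator belongs to $S_p$ for every $p>1/3$. Conversely, membership in $S_{1/3}$ implies $s_n=o(n^{-3})$, so Theorem~\ref{thm:main} applies.
\end{proof}

The following corollaries extend \cite[Corollaries~4.1--4.3]{CHLZ} from finite rank to the critical rate.

\begin{corollary}
Let $\varphi,\psi$ be bounded and harmonic, and neither both analytic nor both coanalytic. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $s_n([T_\varphi,T_\psi])=o(n^{-3})$;
\item[\rm(b)] $[T_\varphi,T_\psi]\in S_{1/3}$;
\item[\rm(c)] $[T_\varphi,T_\psi]=0$;
\item[\rm(d)] $1,\varphi,\psi$ are linearly dependent.
\end{enumerate}
\end{corollary}
\begin{proof}
The implications (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate, and Theorem~\ref{thm:main} gives (a)$\Rightarrow$(d).
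\end{proof}

\begin{corollary}
If $\varphi,\psi$ are bounded and harmonic and $s_n([T_\varphi,T_\psi])=o(n^{-3})$, then $[T_\varphi,T_\psi]^2=0$. In particular, $T_\varphi$ is normal whenever $[T_\varphi^*,T_\varphi]\in S_{1/3}$.
\end{corollary}
\begin{proof}
One of (i)--(iii) holds. In case (i) the commutator vanishes. In case (ii) it annihilates its own range, and case (iii) follows by taking adjoints. A self-adjoint operator with square zero is zero.
\end{proof}

\begin{example}\label{ex:analytic}
Let $\psi=\sum_{j\ge1}c_jz^j$ be entire, with all $c_j>0$. Its primitives are not rational, so $[T_z,T_\psi]$ has infinite rank. By \eqref{eq:monomial}, the range of $[T_z,T_{z^j}]$ consists of polynomials in $z$ of degree at most $j$. Hence
\[
0<s_{n+2}([T_z,T_\psi])\le2\sum_{j>n}c_j,
\]
and the right side can decay as fast as we wish. Cases (ii) and (iii) must therefore be excluded from Theorem~\ref{thm:main}, even for commutators of infinite rank.
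\end{example}

\end{document}
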